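\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Sparse coherent bases and the limits of the density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index set of a Gabor frame has density at least one, whatever the window. The analogous theorems for coherent frames on nilpotent Lie groups and for wavelet frames are known under extra assumptions, and it has been an open problem whether these can be removed. We prove that they cannot. For every square-integrable irreducible projective representation of a non-abelian, simply connected nilpotent group, a generic vector generates a Riesz basis of density zero. We also determine exactly which weighted $L^2$ conditions on the generator restore the theorem. For wavelets the critical rate of decay is $1/|t|$.
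\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\pi$ be a unitary, possibly projective, representation of a locally compact group $G$ on a Hilbert space $H$. A vector $g\in H$ and a countable set $\Lam\subset G$ define the \emph{coherent system}
\[
\pi(\Lam)g=\{\pi(\lam)g\}_{\lam\in\Lam}.
\]
It is a \emph{frame}, with bounds $0<A\le B<\infty$, if
\[
A\|f\|^2\le\sum_{\lam\in\Lam}|\ip{f}{\pi(\lam)g}|^2\le B\|f\|^2,\qquad f\in H.
\]
It is a \emph{Riesz basis} if it is complete and $\|\sum c_\lam\pi(\lam)g\|^2$ lies between $A\sum|c_\lam|^2$ and $B\sum|c_\lam|^2$ for all finite sums. A Riesz basis is a frame with the same bounds.

How thin can the index set of a coherent frame be? For Gabor systems, where $\pi$ acts by time-frequency shifts, the answer is the density theorem of Ramanathan and Steger \cite{RS95}, in the form given by Christensen, Deng and Heil \cite{CDH99}: the lower Beurling density of $\Lam$ is at least one. This holds for every $g\in L^2$. The problem studied here is whether the density theorem remains true for an arbitrary generator in its two principal non-commutative settings, nilpotent groups and the affine group.

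\subsection{}\label{sec:nil}
Let $N$ be a connected, simply connected nilpotent Lie group with center $Z$, and let $\pi$ be an irreducible unitary representation which is square-integrable modulo $Z$. We regard $\pi$ as a projective representation of $G=N/Z$. Its \emph{formal degree} $d_\pi$ is defined by
\[
\int_G|\ip{f}{\pi(x)g}|^2\,dx=d_\pi^{-1}\|f\|^2\|g\|^2 .
\]
Gabor systems correspond to abelian $G$. Fix a compact symmetric neighborhood $Q$ of the identity, and write $|E|$ for the Haar measure of $E$. The Beurling densities of $\Lam$ are
\[
D^-(\Lam)=\liminf_{r\to\infty}\inf_{x\in G}\frac{\#(\Lam\cap xQ^r)}{|Q^r|},\qquad
D^+(\Lam)=\limsup_{r\to\infty}\sup_{x\in G}\frac{\#(\Lam\cap xQ^r)}{|Q^r|}.
\]
F\"uhr, Gr\"ochenig, Haimi, Klotz and Romero \cite{FGHKR17} proved that a frame $\pi(\Lam)g$ satisfies
\begin{equation}\label{eq:density}
D^-(\Lam)\ge d_\pi,
\end{equation}
provided that the matrix coefficients of $g$ have square-integrable local maximal functions. See also \cite{Gro08, ER25}.

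Enstad and van Velthoven \cite{EV23} showed that some such assumption is needed on general unimodular groups. Using the frames of translates of F\"uhr and Oussa \cite{FO22}, they found a coherent frame of lower density zero on a solvable group. That group has exponential growth, and to our knowledge the nilpotent case has remained open. Recently van Velthoven and Voigtlaender \cite{VV26} showed that a localization assumption of the same kind cannot be dropped from the Calder\'on sum formula of \cite{EV26}. The index sets in their examples, however, are regular wavelet grids.

\subsection{}
Call a set $\Lam$ \emph{$K$-separated} if the sets $\lam K$, $\lam\in\Lam$, are pairwise disjoint. Call it \emph{sparse} if for each compact $K$ it becomes $K$-separated after finitely many points are removed. Our first result solves the problem in the negative.

\begin{theorem}\label{thm:nil}
Let $G$ and $\pi$ be as in Section~\ref{sec:nil}, with $G$ non-abelian. For every $g$ in a residual subset of $H$ and every $0<\eps<1$, there is a sparse set $\Lam$ such that $\pi(\Lam)g$ is a Riesz basis with bounds $(1\pm\eps)\|g\|^2$. In particular $D^+(\Lam)=0$.
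\end{theorem}

So among these representations, the validity of \eqref{eq:density} for all generators characterizes the Gabor case.

\subsection{}
We can also say how much localization is needed. The relevant quantity is
\begin{equation}\label{eq:omega}
\omega(x)=|Qx^{-1}Q|,\qquad x\in G.
\end{equation}
Fix a smooth vector $h$ with $\|h\|^2=d_\pi$, and for a positive Borel function $w$ on $G$ put
\begin{equation}\label{eq:wnorm}
\|g\|_w^2=\int_G|\ip{g}{\pi(x)h}|^2\,w(x)\,dx.
\end{equation}
We say that $w$ is \emph{moderate} if $\inf w>0$ and there are $C,k$ such that $w(xy)\le Cr^kw(x)$ whenever $x\in G$, $y\in Q^r$ and $r\ge1$.

\begin{theorem}\label{thm:sharp}
Let $G$ and $\pi$ be as in Section~\ref{sec:nil}.
\begin{enumerate}
\item[(i)] If $\|g\|_\omega<\infty$, then every frame $\pi(\Lam)g$ satisfies \eqref{eq:density}.
\item[(ii)] If $w$ is moderate and $\inf w/\omega=0$, then there is a Riesz basis $\pi(\Lam)g$ with $\|g\|_w<\infty$ and $\Lam$ sparse.
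\end{enumerate}
\end{theorem}

Thus for a moderate weight $w$, the condition $\|g\|_w<\infty$ guarantees the density theorem if and only if $w\ge c\,\omega$ for some $c>0$.

\subsection{}
The same problem arises for wavelets. Here $G=(0,\infty)\times\R$ is the affine group, acting on $L^2(\R)$ by
\begin{equation}\label{eq:affine}
\pi(a,b)\psi(t)=a^{-1/2}\psi\Big(\frac{t-b}{a}\Big).
\end{equation}
There is no critical density, and the expected conclusion is that the lower affine density of $\Lam$ is positive. This amounts to $\Lam$ being \emph{relatively dense}: for some compact $K$, it meets $xK$ for every $x\in G$. A sparse set is never relatively dense.

The question goes back to Heil and Kutyniok \cite{HK03}, who obtained this conclusion for frames under an additional hypothesis on $\Lam^{-1}$. It is also known when $\psi$ has suitable smoothness, decay and cancellation \cite{HK07, Sun07}, and when $\Lam$ has a product structure and $\psi$ is \emph{admissible} \cite{Sun07}, that is, $\int|\widehat\psi(\xi)|^2\,d\xi/|\xi|<\infty$. We show that it is false in general, and we find the critical decay.

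\begin{theorem}\label{thm:wav}
Let $\pi$ be given by \eqref{eq:affine}.
\begin{enumerate}
\item[(i)] Suppose that $\pi(\Lam)\psi$ is a frame and $\int(1+|t|)^p|\psi(t)|^2dt<\infty$, where either $p>1$, or $p=1$ and $\psi$ is admissible. Then $\Lam$ is relatively dense. This applies whenever $|\psi(t)|\le C(1+|t|)^{-\alpha}$ for some $\alpha>1$.
\item[(ii)] There is a Riesz basis $\pi(\Lam)\psi$ with $\Lam$ sparse, where $\psi$ is admissible, infinitely differentiable, and satisfies $|\psi(t)|\le C_\alpha(1+|t|)^{-\alpha}$ for every $\alpha<1$.
\end{enumerate}
\end{theorem}

Translates of a single function never form a frame in $L^2(\R)$ \cite{CDH99}. It turns out that a vanishing amount of dilation is enough to produce a basis.

\begin{theorem}\label{thm:one}
For every $\psi$ in a residual subset of $L^2(\R)$ there is a sparse set $\Lam=\{(a_j,b_j)\}$ with $a_j\to1$ such that $\pi(\Lam)\psi$ is a Riesz basis.
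\end{theorem}

The admissible functions form a meager subset of $L^2(\R)$, so the generator of a wavelet Riesz basis need not be admissible.

\subsection{}
The construction rests on an idea of Lev \cite[Theorem 2.1]{Lev18}, who built Fourier frames for sums of two measures of different dimensions. He arranged the frequencies in disjoint blocks of size $q$. The members of a block act identically on one component, and as distinct members of a Bessel system on the other. The first component is then amplified by the factor $q$, while the second is not.

We apply this to two components of the generator. The $q$ operators $\pi(u)\pi(x)^{-1}$, with $u$ near the identity, send the second summand of
\[
g+c\,q^{-1/2}\pi(x)e
\]
to nearly the same vector. On a non-commutative group they may nevertheless send the first summand to almost orthogonal vectors, and this is possible with $q$ as large as a multiple of $\omega(x)$. A related use of many copies with small coefficients occurs in \cite{FOSZ14}, for translates in $L^p$ with $p>2$.

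The theorems above will be deduced from two general results, Theorems~\ref{thm:main} and~\ref{thm:pos}.

\section{Riesz bases with a sparse index set}\label{sec:con}

In this section we construct sparse bases whose generator belongs to a prescribed space.

\subsection{}
Let $G$ be a second countable, non-compact, locally compact group with a left Haar measure. Fix a compact symmetric neighborhood $Q$ of the identity, and define $\omega$ by \eqref{eq:omega}. This function is upper semicontinuous, hence bounded on compact sets. Fix also compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $G$.

Let $\pi$ be a strongly continuous map from $G$ to the unitary operators on a separable Hilbert space $H\ne\{0\}$, such that $\pi(1)=I$ and $\pi(x)\pi(y)$ is a unimodular multiple of $\pi(xy)$. These unimodular factors will play no role. For a continuous function $\Phi$ on $G$ let $\Phi^\sharp(x)=\sup_{u\in Q}|\Phi(xu)|$. We assume that there is a dense, $\pi$-invariant linear subspace $\cS\subset H$ such that
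\begin{equation}\label{eq:hyp}
\ip{f}{\pi(\cdot)g}^\sharp\in L^1(G),\qquad f,g\in\cS.
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be a Fr\'echet space, continuously embedded in $H$, which contains $\cS$ as a dense subspace. Suppose that there are $x_n\in G$ such that
\begin{equation}\label{eq:small}
\omega(x_n)^{-1/2}\,\pi(x_n)f\to0\ \text{ in } X\qquad\text{for every } f\in\cS.
\end{equation}
Then for every $g$ in a residual subset of $X$ and every $0<\eps<1$, there is a sparse set $\Lam$ such that $\pi(\Lam)g$ is a Riesz basis in $H$ with bounds $(1\pm\eps)\|g\|^2$. Moreover, for each neighborhood $U$ of the identity, all but finitely many points of $\Lam$ lie in $\bigcup_nUx_n^{-1}$.
\end{theorem}

Since $\pi$ is unitary, \eqref{eq:small} forces $\omega(x_n)\to\infty$. Hence $x_n$ eventually leaves every compact set.

\subsection{}
For $\Lam\subset G$ put $M(\Lam)=\sup_x\#(\Lam\cap xQ)$. Each point of $G$ belongs to at most $M(\Lam)$ of the sets $\lam Q$, and $|\Phi(\lam)|\le\Phi^\sharp$ on $\lam Q$. Therefore, for compact $E$ and continuous $\Phi$,
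\begin{equation}\label{eq:count}
\#(\Lam\cap E)\le\frac{M(\Lam)}{|Q|}\,|EQ|,\qquad
\sum_{\lam\in\Lam}|\Phi(\lam)|\le\frac{M(\Lam)}{|Q|}\int_{\Lam Q}\Phi^\sharp(x)\,dx.
\end{equation}
If $\Lam$ is $K$-separated and $K\supset Q$, then $M(\Lam)\le1$. The next lemma supplies the blocks.

\begin{lemma}\label{lem:block}
Let $U$ be a compact neighborhood of the identity and let $K\supset Q$ be compact. There is $\kappa>0$ such that for every $x\in G$ one can find a finite set $F\subset U$ with $\#F\ge\kappa\,\omega(x)$ for which $Fx^{-1}$ is $K$-separated.
\end{lemma}

\begin{proof}
Take a maximal set $F\subset U$ for which $Fx^{-1}$ is $K$-separated. It is finite because $|Ux^{-1}K|<\infty$. Maximality gives $Ux^{-1}\subset Fx^{-1}KK^{-1}$. If $m$ left translates of $U$ cover $Q$, then
\[
\omega(x)\le m\,|Ux^{-1}Q|\le m\,|KK^{-1}Q|\cdot\#F.\qedhere
\]
\end{proof}

\subsection{}
Fix $0<\eps<1$ and put $\theta=(1+\eps/4)^{-1/2}$. The \emph{synthesis operator} of a finite system $\{f_i\}$ is the map $S\alpha=\sum\alpha_if_i$ from $\ell^2$ to $H$. For $g\ne0$ and finite $\Lam$, we call the pair $(g,\Lam)$ \emph{$\eps$-orthogonal} if the synthesis operator $S$ of $\pi(\Lam)g$ satisfies
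\[
\big\|S^*S-\|g\|^2I\big\|<\eps\|g\|^2.
\]
This includes the case $\Lam=\emptyset$. Let $d(f;g,\Lam)$ be the distance from $f$ to the span of $\pi(\Lam)g$. We now show that adding one block reduces this distance by a fixed factor.

\begin{lemma}\label{lem:step}
Assume the hypotheses of Theorem~\ref{thm:main}. Let $f,g\in\cS$, and let $(g,\Lam)$ be $\eps$-orthogonal. Let $O$ be a neighborhood of $g$ in $X$, let $U$ be a neighborhood of the identity, and let $K\subset G$ be compact. Then there are $g'\in\cS\cap O$, an index $n$ and a finite set $F\subset U$ such that $\Lam'=\Lam\cup Fx_n^{-1}$ has the following properties:
\begin{enumerate}
\item[(a)] $\lam K\cap\lam'K=\emptyset$ whenever $\lam\in Fx_n^{-1}$, $\lam'\in\Lam'$ and $\lam\ne\lam'$;
\item[(b)] $(g',\Lam')$ is $\eps$-orthogonal;
\item[(c)] $d(f;g',\Lam')\le\theta\,d(f;g,\Lam)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=d(f;g,\Lam)$. If $\rho=0$, take $g'=g$ and $F=\emptyset$. So suppose that $\rho>0$. After rescaling $g$ and $O$ we may assume $\|g\|=1$. Let $S$ be the synthesis operator of $\pi(\Lam)g$, and write
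\[
f=S\beta+\rho e,\qquad\|e\|=1,\quad S^*e=0.
\]
Since $\cS$ is an invariant subspace, $e\in\cS$. Put $c=(\eps/2)^{1/2}$.

Let $0<\eta<1$ be a small number, to be fixed at the end. Shrinking $U$ and enlarging $K$, we arrange that $U$ is compact, $K\supset Q$, and
\begin{equation}\label{eq:UK}
\sup_{u\in U}\|\pi(u)e-e\|\le\eta,\qquad
\frac1{|Q|}\int_{G\setminus K}\ip{g}{\pi(\cdot)g}^\sharp\le\eta.
\end{equation}
Let $F_n$ be the set given by Lemma~\ref{lem:block} for $x=x_n$. Put $q_n=\#F_n$, $\Gamma_n=F_nx_n^{-1}$, and
\[
g_n=g+c\,q_n^{-1/2}\,\pi(x_n)e\in\cS.
\]
As $q_n\ge\kappa\,\omega(x_n)$, condition \eqref{eq:small} shows that $g_n\to g$ in $X$, and hence in $H$. In particular, the synthesis operator $S_n$ of $\pi(\Lam)g_n$ tends to $S$. The sets $Ux_n^{-1}K$ eventually miss any given compact set, so (a) holds with $F=F_n$ for large $n$.

Let $T_n$ be the synthesis operator of $\{\pi(u)\pi(x_n)^{-1}g\}_{u\in F_n}$, which is the system $\pi(\Gamma_n)g$ up to unimodular factors. For $\gamma\in\Gamma_n$, the set $\Gamma=\gamma^{-1}\Gamma_n\setminus\{1\}$ satisfies $M(\Gamma)\le1$ and $\Gamma Q\cap K=\emptyset$. By \eqref{eq:count} and \eqref{eq:UK}, the off-diagonal entries in each row of the Hermitian matrix $T_n^*T_n$ have absolute sum at most $\eta$. Thus
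\begin{equation}\label{eq:TT}
\|T_n^*T_n-I\|\le\eta.
\end{equation}
Further, for each $\varphi\in\cS$, by \eqref{eq:hyp} and \eqref{eq:count},
\[
\|T_n^*\varphi\|\le\sum_{\gamma\in\Gamma_n}|\ip{\varphi}{\pi(\gamma)g}|
\le\frac1{|Q|}\int_{Ux_n^{-1}Q}\ip{\varphi}{\pi(\cdot)g}^\sharp\longrightarrow0.
\]
Applying this to $e$ and to the finitely many vectors $\pi(\lam)g$, $\lam\in\Lam$, we get
\begin{equation}\label{eq:weak}
\|T_n^*e\|\to0,\qquad\|T_n^*S\|\to0.
\end{equation}

Now we let the same operators act on $g_n$:
\[
\pi(u)\pi(x_n)^{-1}g_n=\pi(u)\pi(x_n)^{-1}g+c\,q_n^{-1/2}\pi(u)e,\qquad u\in F_n.
\]
Let $T_n'$ be the synthesis operator of these vectors, and let $v_n=q_n^{-1/2}(1,\dots,1)$, a unit vector in $\ell^2(F_n)$. Then
\begin{equation}\label{eq:amp}
T_n'\alpha=T_n\alpha+c\,\ip{\alpha}{v_n}\,e+R_n\alpha,
\end{equation}
where $\|R_n\alpha\|\le c\,\eta\,q_n^{-1/2}\sum_u|\alpha_u|\le\eta\|\alpha\|$ by \eqref{eq:UK}. This is the amplification: a vanishingly small change of the generator has produced a rank-one term of fixed norm $c$.

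Below, $O(\eta)$ has an absolute implied constant, and $o(1)$ refers to $n\to\infty$ with $\eta$ fixed. Let $P_n$ be the orthogonal projection onto $v_n$. By \eqref{eq:TT}, \eqref{eq:weak}, \eqref{eq:amp} and $S^*e=0$, we have in operator norm
\[
\begin{pmatrix}S_n^*S_n&S_n^*T_n'\\ (T_n')^*S_n&(T_n')^*T_n'\end{pmatrix}
=\begin{pmatrix}S^*S&0\\0&I+c^2P_n\end{pmatrix}+O(\eta)+o(1).
\]
The left side is unitarily equivalent to the Gram matrix of $\pi(\Lam\cup\Gamma_n)g_n$. The distance of the block diagonal matrix from the identity is $\max\{\|S^*S-I\|,\eps/2\}<\eps$, a number independent of $\eta$ and $n$. Since $\|g_n\|\to1$, property (b) holds with $g'=g_n$ when $\eta$ is small and $n$ is large.

Finally, the vector $z_n=T_n'v_n$ satisfies
\[
\|z_n\|^2=1+c^2+O(\eta)+o(1),\qquad\ip{z_n}{e}=c+O(\eta)+o(1).
\]
With $s=c/(1+c^2)$ this gives $\|e-sz_n\|^2=(1+c^2)^{-1}+O(\eta)+o(1)$. Hence
\[
d(f;g_n,\Lam\cup\Gamma_n)\le\|f-S_n\beta-\rho sz_n\|
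\le\rho\big((1+\eps/2)^{-1/2}+O(\eta)\big)+o(1).
\]
As $(1+\eps/2)^{-1/2}<\theta$, all the requirements are met if we fix a sufficiently small $\eta$ and then a sufficiently large $n$.
\end{proof}

\subsection{}
We iterate the lemma by means of the Banach--Mazur game. Two players alternately choose non-empty open sets $O_1\supset O_1'\supset O_2\supset O_2'\supset\cdots$ in $X$. A subset of $X$ is residual if and only if the second player has a strategy which forces $\bigcap O_m'$ to lie in it \cite[Theorem 8.33]{Kec95}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat a fixed $\eps$, since we can then intersect over a sequence $\eps\to0$. Let $f_m\in\cS$ be a sequence which is dense in $H$ and takes each of its values infinitely often. Let $U_m$ be a decreasing base of neighborhoods of the identity.

The second player constructs finite sets $\emptyset=\Lam_0\subset\Lam_1\subset\cdots$ such that $(g,\Lam_{m-1})$ is $\eps$-orthogonal for every non-zero $g\in O_m$. In round $m$, start from a non-zero vector in $\cS\cap O_m$ and the set $\Lam_{m-1}$, and apply Lemma~\ref{lem:step} repeatedly with $f_m$, $O_m$, $U_m$ and $K_m$. Since $\theta<1$, finitely many applications produce a set $\Lam_m$ for which
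\[
O_m'=\{g\in O_m:\ (g,\Lam_m)\text{ is $\eps$-orthogonal},\ d(f_m;g,\Lam_m)<1/m\}
\]
is non-empty. Both conditions on $g$ are open in $H$, so $O_m'$ is open in $X$ and is a legal reply.

Let $g\in\bigcap O_m'$ and $\Lam=\bigcup\Lam_m$. Every pair $(g,\Lam_m)$ is $\eps$-orthogonal, which gives the Riesz bounds. Each $f_m$ lies in the closed span of $\pi(\Lam)g$, so the system is complete. By (a), the set $\Lam\setminus\Lam_{m-1}$ is $K_m$-separated, and it is contained in $\bigcup_nU_mx_n^{-1}$. This proves the remaining assertions.
\end{proof}

\section{Density conditions for localized generators}

We next show that localization of order $\omega$ rules out the behavior found above. The plan resembles that of \cite[Section 3]{Lev18}: the upper frame bound limits the number of points, and decay then makes large holes incompatible with the lower bound. Lemma~\ref{lem:bessel} and the dimension count in Theorem~\ref{thm:pos} are standard arguments going back to \cite{RS95, CDH99}, see also \cite{Gro08}. The weight $\omega$ enters in Lemma~\ref{lem:tail}.

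\subsection{}
We keep the setting of Section~\ref{sec:con}, and assume in addition that there is $h\in\cS$ with
\begin{equation}\label{eq:parseval}
\int_G|\ip{f}{\pi(x)h}|^2\,dx=\|f\|^2,\qquad f\in H.
\end{equation}
We define $\|g\|_\omega$ by \eqref{eq:wnorm}.

\begin{lemma}\label{lem:bessel}
If $\pi(\Lam)g$ is a frame, then $M(\Lam)<\infty$.
\end{lemma}

\begin{proof}
On some neighborhood $U$ of the identity, $|\ip{g}{\pi(u)g}|\ge\|g\|^2/2>0$. The upper frame inequality for $f=\pi(x)g$ therefore bounds $\#(\Lam\cap xU)$ uniformly in $x$. Finitely many left translates of $U$ cover $Q$.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that $M(\Lam)<\infty$ and $\|g\|_\omega<\infty$, and let
\[
\tau(K)=\sup_{x\in G}\sum_{\lam\in\Lam\setminus xK}|\ip{\pi(x)h}{\pi(\lam)g}|^2.
\]
Then $\tau(\emptyset)<\infty$, and $\tau(K_m)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Since $M(x^{-1}\Lam)=M(\Lam)$, it is enough to estimate the sum for $x=1$ by a quantity which depends on $\Lam$ only through $M(\Lam)$. Let $V(y)=\ip{g}{\pi(y)h}$ and $k(y)=|\ip{h}{\pi(y)h}|$. The polarized form of \eqref{eq:parseval} and the Cauchy--Schwarz inequality give
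\[
|\ip{h}{\pi(\lam)g}|^2\le\Big(\int_G|V(y)|\,k(\lam y)\,dy\Big)^2\le\|k\|_1\int_G|V(y)|^2\,k(\lam y)\,dy.
\]
By the first inequality in \eqref{eq:count},
\[
M(\Lam y)=\sup_{t\in G}\#(\Lam\cap tQy^{-1})\le\frac{M(\Lam)}{|Q|}\,\omega(y).
\]
The second inequality in \eqref{eq:count}, applied to $(\Lam\setminus K)y$, now yields
\[
\sum_{\lam\in\Lam\setminus K}|\ip{h}{\pi(\lam)g}|^2
\le\frac{M(\Lam)\|k\|_1}{|Q|^2}\int_G|V(y)|^2\,\omega(y)\Big(\int_{(G\setminus K)yQ}k^\sharp\Big)dy.
\]
The inner integral is at most $\|k^\sharp\|_1<\infty$. For fixed $y$ the sets $(G\setminus K_m)yQ$ decrease to the empty set. Both claims follow, the second by dominated convergence.
\end{proof}

\subsection{}
Together the two lemmas give a lower bound for the number of points of $\Lam$.

\begin{theorem}\label{thm:pos}
Let $\pi(\Lam)g$ be a frame with $\|g\|_\omega<\infty$. For every $\delta>0$ there is a compact set $K$ such that
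\[
\#(\Lam\cap EK)\ge(\|h\|^2-\delta)\,|E|
\]
for all compact $E\subset G$. In particular, $\Lam$ is relatively dense.
\end{theorem}

\begin{proof}
Let $A$ be the lower frame bound, and choose $K$ with $\tau(K)\le A\delta$. The canonical dual frame $\{\tilde g_\lam\}$ has upper bound $1/A$, and $f=\sum\ip{f}{\pi(\lam)g}\tilde g_\lam$ for all $f\in H$. Let $P$ be the orthogonal projection onto the span of the finitely many vectors $\tilde g_\lam$ with $\lam\in EK$. For $x\in E$, the expansion of $\pi(x)h$ shows that
\[
\|(I-P)\pi(x)h\|^2\le\tau(K)/A\le\delta.
\]
Summing \eqref{eq:parseval} over an orthonormal basis of the range of $P$, we obtain
\[
\#(\Lam\cap EK)\ge\operatorname{rank}P=\int_G\|P\pi(x)h\|^2\,dx\ge(\|h\|^2-\delta)\,|E|.
\]
For the last assertion take $E=xQ$ and $\delta<\|h\|^2$.
\end{proof}

\section{Coherent frames on nilpotent groups}

In this section $G$ and $\pi$ are as in Section~\ref{sec:nil}, and we prove Theorems~\ref{thm:nil} and~\ref{thm:sharp}.

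\subsection{}
We use two known facts. First, the matrix coefficients of smooth vectors are Schwartz functions on $G$ in exponential coordinates \cite[Section 4.5]{CG90}. In these coordinates the group law is polynomial and Haar measure is Lebesgue measure. So \eqref{eq:hyp} holds for the space $\cS$ of smooth vectors, and \eqref{eq:parseval} holds because $\|h\|^2=d_\pi$.

Second, $|Q^r|/r^D$ tends to a positive limit for some $D$ \cite[Theorem 1.1]{Bre14}. Hence
\begin{equation}\label{eq:folner}
|Q^{r+k}|/|Q^r|\to1\qquad(r\to\infty)
\end{equation}
for each $k$. A $Q^k$-separated set has at most $|Q^{r+k}|/|Q^k|$ points in $xQ^r$. A sparse set therefore has $D^+(\Lam)\le1/|Q^k|$ for all $k$, that is, $D^+(\Lam)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
By Theorem~\ref{thm:main} with $X=H$, we need only find $x_n$ with $\omega(x_n)\to\infty$. The Lie algebra of $G$ is nilpotent and non-abelian, so it contains elements $Y_1,Y_2$ such that $W=[Y_1,Y_2]$ is non-zero and central. For $x_n=\exp(nY_1)$ we have
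\[
x_n\exp(tY_2)\,x_n^{-1}\exp(-tY_2)=\exp(ntW).
\]
Choose $\delta>0$ and a compact neighborhood $Q_0$ of the identity with $\exp(tY_2)Q_0\subset Q$ for $|t|\le\delta$. Then
\[
\omega(x_n)=|x_nQx_n^{-1}Q|\ge\big|\{\exp(sW):|s|\le n\delta\}\,Q_0\big|.
\]
The right side tends to infinity, since $\exp(\R W)$ is not relatively compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) The set $K$ in Theorem~\ref{thm:pos} lies in some $Q^k$. Taking $E=xQ^r$ we get $\#(\Lam\cap xQ^{r+k})\ge(d_\pi-\delta)|Q^r|$ for all $x$ and $r$. By \eqref{eq:folner} we have $D^-(\Lam)\ge d_\pi-\delta$, and $\delta$ is arbitrary.

(ii) By \eqref{eq:parseval} and Fatou's lemma, the vectors with $\|g\|_w<\infty$ form a Hilbert space continuously embedded in $H$. For $f\in\cS$, the moderateness of $w$ and the rapid decay of the matrix coefficients give
\[
\|\pi(x)f\|_w^2=\int_G|\ip{f}{\pi(y)h}|^2\,w(xy)\,dy\le C_f\,w(x).
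\]
Let $X$ be the closure of $\cS$ in this space, and choose $x_n$ with $w(x_n)/\omega(x_n)\to0$. Then \eqref{eq:small} holds, and the residual set provided by Theorem~\ref{thm:main} is non-empty by Baire's theorem.
\end{proof}

\subsection{}
As an illustration, insert a chirp into the time-frequency shifts of $L^2(\R^2)$:
\[
\pi(a,b,\xi,\zeta)g(s,t)=e^{2\pi i(\xi s+\zeta t)+\pi ibs^2}\,g(s-a,t-b).
\]
Here $G=\R^4$, and the group law is addition except that the third coordinate of a product is $\xi+\xi'-ab'$. Conjugation by $(a,b,\xi,\zeta)$ adds $a'b-ab'$ to $\xi'$, so $\omega\asymp1+|a|+|b|$. Plancherel's theorem in $(\xi,\zeta)$ shows that $d_\pi=1$, and that for $w=(1+|a|+|b|)^p$, $p\ge0$,
\[
\|g\|_w^2\asymp\iint(1+|s|+|t|)^p\,|g(s,t)|^2\,ds\,dt.
\]
Finiteness of this integral forces every frame $\pi(\Lam)g$ to have $D^-(\Lam)\ge1$ if and only if $p\ge1$.

\section{Wavelet frames}

We turn to the representation \eqref{eq:affine} and prove Theorems~\ref{thm:wav} and~\ref{thm:one}.

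\subsection{}
The group law is $(a,b)(a',b')=(aa',b+ab')$, and the left Haar measure is $a^{-2}\,da\,db$. For $x=(a,b)$ we have
\[
x\,(a',b')\,x^{-1}=(a',\,ab'+(1-a')b).
\]
So $xQx^{-1}Q$ both contains and is contained in a rectangle whose first side is a fixed compact interval about $1$ and whose second side has length comparable to $1+a+|b|$. Hence
\begin{equation}\label{eq:omaff}
\omega(a,b)\asymp1+a+|b|.
\end{equation}

Let $\cS$ consist of the functions in $C_c^\infty(\R)$ with integral zero. For $f,g\in\cS$, the coefficient $\ip{f}{\pi(a,b)g}$ vanishes unless $|b|\le C(1+a)$, and it is $O(\min\{a,1/a\}^{3/2})$ by the mean value theorem. Its local maximal function obeys the same estimates with other constants. This gives \eqref{eq:hyp}.

Fix a real $h\in\cS$, supported in $[-1,1]$, with $h(0)>0$ and $\int_0^\infty|\widehat h(\xi)|^2\,d\xi/\xi=1$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
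\int_\R|\ip{\psi}{\pi(a,b)h}|^2\,db=a\int_\R|\widehat\psi(\xi)|^2\,|\widehat h(a\xi)|^2\,d\xi,
\end{equation}
and integration in $a$ gives \eqref{eq:parseval}.

\begin{lemma}\label{lem:moment}
If $\psi$ is admissible and $\int(1+|t|)|\psi(t)|^2dt<\infty$, then $\|\psi\|_\omega<\infty$.
\end{lemma}

\begin{proof}
We consider the three terms in \eqref{eq:omaff}. The term $1$ contributes $\|\psi\|^2$. By \eqref{eq:planch}, the term $a$ contributes a constant multiple of $\int|\widehat\psi(\xi)|^2d\xi/|\xi|$. It remains to treat the term $|b|$ in the region $|b|>2a$. If also $2^k\le|b|<2^{k+1}$, then $\pi(a,b)h$ is supported in $J_k=\{t:2^{k-1}\le|t|\le2^{k+2}\}$. Applying \eqref{eq:parseval} to $\psi\mathbf 1_{J_k}$, we bound this contribution by
\[
\sum_{k\in\mathbb Z}2^{k+1}\int_{J_k}|\psi(t)|^2\,dt\le C\int_\R|t|\,|\psi(t)|^2\,dt.\qedhere
\]
\end{proof}

\subsection{}
With slightly more decay, admissibility is a consequence of the frame property.

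\begin{lemma}\label{lem:adm}
If $\pi(\Lam)\psi$ is a frame and $\int(1+|t|)^p|\psi(t)|^2dt<\infty$ for some $p>1$, then $\psi$ is admissible.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $(1+|t|)^\gamma\psi\in L^1$ for some $\gamma>0$. So $\widehat\psi$ is H\"older continuous, and it suffices to prove that $\int\psi=0$. Suppose not, and normalize so that $\int\psi=1$. Write $\psi=\varphi+\psi_0$, where $\varphi=\mathbf 1_{[-1/2,1/2]}$. Then $\psi_0$ is admissible, so $\|\psi_0\|_\omega<\infty$ by Lemma~\ref{lem:moment}. Also $M(\Lam)<\infty$ by Lemma~\ref{lem:bessel}.

The upper frame bound for $\psi$ and Lemma~\ref{lem:tail} for $\psi_0$ imply that $\sum_\lam|\ip{h}{\pi(\lam)\varphi}|^2<\infty$. Choose $\delta>0$ with $h\ge h(0)/2$ on $[-3\delta,3\delta]$. For $a\le\delta$ and $|b|\le2\delta$ we have $\ip{h}{\pi(a,b)\varphi}\ge a^{1/2}h(0)/2$. Therefore
\begin{equation}\label{eq:carleson}
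\sum_{(a,b)\in\Lam,\ a\le\delta,\ |b|\le2\delta}a<\infty.
\end{equation}

Fix $R\ge2$. For $x=(s,y)\in G$, let $\sigma(x)$ be the sum of the first coordinates of the points of $x^{-1}\Lam$ in $(0,R]\times[-R,R]$. Since $x^{-1}(a,b)=(a/s,(b-y)/s)$, for $Rs\le\delta$ we have
\[
\int_{-\delta}^{\delta}\sigma(s,y)\,dy\le2R\sum_{(a,b)\in\Lam,\ a\le Rs,\ |b|\le2\delta}a.
\]
By \eqref{eq:carleson} this tends to zero with $s$. Choose $x$ with $\sigma(x)<1/R$, and put $\Lam_R=x^{-1}\Lam$. Then $\pi(\Lam_R)\psi$ is a frame with the original bounds, $M(\Lam_R)=M(\Lam)$, and $\Lam_R$ misses $[1/R,R]\times[-R,R]$. By Lemma~\ref{lem:tail},
\[
\sum_{\lam\in\Lam_R}|\ip{h}{\pi(\lam)\psi_0}|^2\to0\qquad(R\to\infty).
\]

The same holds with $\varphi$ in place of $\psi_0$. Indeed, $|\ip{h}{\pi(a,b)\varphi}|^2\le C\min\{a,1/a\}$, and this coefficient vanishes unless $|b|\le1+a$. So the points of $\Lam_R$ with $a\le1$ contribute at most $C\sigma(x)\le C/R$. For $k\ge0$, the region $\{2^k<a\le2^{k+1},\ |b|\le1+a\}$ lies in a left translate of $[1,2]\times[-3,3]$. It thus contains a bounded number of points of $\Lam_R$, and it contains none if $2^{k+2}\le R$. Hence the points with $a>1$ contribute $O(1/R)$ as well.

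We conclude that $\sum_{\lam\in\Lam_R}|\ip{h}{\pi(\lam)\psi}|^2\to0$, which contradicts the lower frame bound.
\end{proof}

\subsection{}
The two theorems now follow by choosing $X$ and $x_n$.

\begin{proof}[Proof of Theorem~\ref{thm:wav}]
Part (i) follows from Lemmas~\ref{lem:adm} and~\ref{lem:moment} and Theorem~\ref{thm:pos}.

For part (ii), let $X$ be the closure of $\cS$ in the Fr\'echet space of smooth functions defined by the seminorms
\[
\sup_t\,(1+|t|)^\alpha|\psi^{(k)}(t)|\quad(0<\alpha<1,\ k\ge0),\qquad
\Big(\int_\R|\widehat\psi(\xi)|^2\,\frac{d\xi}{|\xi|}\Big)^{1/2}.
\]
It is continuously embedded in $L^2(\R)$. Take $x_n=(n/\log n,\,n)$ for $n\ge2$, so that $\omega(x_n)\asymp n$. Let $f\in\cS$. For large $n$ the function $n^{-1/2}\pi(x_n)f$ is supported in $[0,2n]$. This function and each of its derivatives are $O(n^{-1}\sqrt{\log n})$, and its admissibility integral is a constant multiple of $1/\log n$. Thus \eqref{eq:small} holds, and Theorem~\ref{thm:main} gives the required $\psi\in X$.
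\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Theorem~\ref{thm:main} with $X=L^2(\R)$ and $x_n=(1,n)$. The points $ux_n^{-1}$ and $u$ have the same first coordinate, so the last assertion of that theorem gives $a_j\to1$.
\end{proof}

\section{Open problems}

We close with two questions about the thresholds found above.

\subsection{}
Theorem~\ref{thm:wav} does not decide the case $|\psi(t)|\le C(1+|t|)^{-1}$. Can such a function generate a frame whose index set is not relatively dense? Our perturbations $\omega(x)^{-1/2}\pi(x)f$ are not small in the corresponding norm.

\subsection{}
The bases in Theorem~\ref{thm:main} have bounds whose ratio is arbitrarily close to one, but the proof does not make them orthogonal. Can the basis in Theorem~\ref{thm:sharp}(ii) always be chosen orthonormal, or is the critical weight for orthonormal bases smaller than $\omega$?

\end{document}
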